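\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\aIM}{\alpha_{\mathrm{IM}}}

\title[Endpoint estimates for $p$-harmonic functions]{Endpoint estimates for planar $p$-harmonic functions, uniformly up to $p=\infty$}
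\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B65; Secondary 35J92, 35J94, 30C62}
\keywords{Endpoint regularity, $p$-Laplacian, infinity-Laplacian, quasiregular mappings}

\begin{document}

\begin{abstract}
We prove interior estimates for planar $p$-harmonic functions at the optimal exponent $\aIM(p)$ of Iwaniec and Manfredi, for every $1<p\le\infty$. For $2\le p\le\infty$, the estimate is a Schwarz lemma with an absolute constant: if $\abs{Du}\le1$ in the unit disc, then $\abs{Du(x)-Du(0)}\le3\abs x^{\aIM(p)}$. Thus, in the plane, the qualitative-to-quantitative principle of Sobral, Teixeira, and Urbano holds with no loss of exponent. We also obtain a $C^{1,1/3}$ estimate for infinity-harmonic functions, and its uniformity over $2\le p\le\infty$, answering two questions of Xu. For $1<p<2$, we reach the endpoint of the higher-order estimates. The proofs apply the argument principle to a perturbation of the identity built from the gradient of the solution.
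\end{abstract}

\maketitle

\section{Introduction and main results}

We are concerned with interior estimates at the optimal exponent for the equation
\[
\Delta_pu\coloneqq\diver\bigl(\abs{Du}^{p-2}Du\bigr)=0,\qquad 1<p<\infty,
\]
and for its limit $\Delta_\infty u\coloneqq\langle D^2u\,Du,Du\rangle=0$. In the plane, the best regularity shared by all solutions is known. The problem is to bound the corresponding norm by the size of the solution, and to control this bound as $p\to\infty$. We solve both parts of this problem.

In every dimension, $p$-harmonic functions satisfy $C^{1,\alpha_0}$ estimates with some $\alpha_0(n,p)>0$; see \cite{DiBenedetto,Lewis,Tolksdorf}. For $n=2$, Iwaniec and Manfredi \cite{IM} showed that the order of regularity of all solutions is $1+\aIM(p)$, where
\begin{equation}\label{eq:IM}
\aIM(p)\coloneqq\frac{p+\sqrt{p^2+12(p-1)}}{6(p-1)},\qquad \aIM(\infty)\coloneqq\frac13,
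\end{equation}
and that this order cannot be increased when $p\ne2$; see also \cite{Aronsson1989}. Their theorem comes without a uniform estimate. For this reason, the proof of the planar $C^{p'}$ conjecture in \cite{ATU} relies on the smaller exponent of Baernstein and Kovalev \cite{BK}.

Building on \cite{ST}, Sobral, Teixeira, and Urbano \cite[Theorem~1.1]{STU} proved that, for $p>2$, local $C^{1,\gamma}$ regularity of all solutions implies uniform $C^{1,\beta}$ estimates for each $\beta<\gamma$. In the plane, this covers $\beta<\aIM(p)$, with non-explicit constants depending on $p$ and $\beta$. Manfredi, Sobral, Teixeira, and Urbano \cite{MSTU} treated the orders below $1+\aIM(p)$ for $1<p<2$ and left the endpoint as a question. Oh \cite[Theorems~1.1 and~1.8]{Oh} reached the endpoint for $p$ close to $2$ by a perturbation argument, which for $p>2$ works in every fixed dimension. As far as we know, no endpoint estimate was available for any other $p$.

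Planar infinity-harmonic functions are $C^1$ by Savin \cite{Savin} and $C^{1,\alpha_0}$ by Evans and Savin \cite{ES}. Xu \cite{Xu} proved that they are locally $C^{1,1/3}$, which is optimal by Aronsson's example $\abs{x_1}^{4/3}-\abs{x_2}^{4/3}$ \cite{Aronsson1984}; see also Brustad \cite{Brustad}. In \cite[Section~1.1, (i) and (iii)]{Xu}, Xu asked whether a $C^{1,1/3}$ \emph{estimate} holds, and whether $p$-harmonic functions are uniformly $C^{1,1/3}$ for $2\le p\le\infty$. For $p=\infty$, estimates with every exponent below $1/3$ were obtained in \cite[Theorem~1.3]{STU}.

\subsection{Definitions and main result}

For $1<p<\infty$, a $p$-harmonic function is a weak solution $u\in W^{1,p}_{\mathrm{loc}}$ of $\Delta_pu=0$. For $p=\infty$, it is a continuous viscosity solution of $\Delta_\infty u=0$. Balls $B_r$ are centered at the origin, and $[\,\cdot\,]_{C^{0,\alpha}}$ is the H\"older seminorm.

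\begin{theorem}\label{thm:main}
Let $2\le p\le\infty$, and let $u$ be $p$-harmonic in $B_R(x_0)\subset\R^2$. Then $u$ is of class $C^1$, and
\begin{equation}\label{eq:main}
\abs{Du(x)-Du(x_0)}\le3\norm{Du}_{L^\infty(B_R(x_0))}\left(\frac{\abs{x-x_0}}R\right)^{\aIM(p)}
\end{equation}
for every $x\in B_R(x_0)\setminus\{x_0\}$.
\end{theorem}

The gradient on the right can be traded for the oscillation of $u$, still with an absolute constant.

\begin{corollary}\label{cor:main}
Let $2\le p\le\infty$, and let $u$ be $p$-harmonic in $B_1\subset\R^2$. Then
\begin{equation}\label{eq:cor}
\norm{Du}_{L^\infty(B_{1/2})}+[Du]_{C^{0,\aIM(p)}(B_{1/2})}\le2\cdot10^5\osc_{B_{3/4}}u.
\end{equation}
In particular, the same bound holds with $1/3$ in place of $\aIM(p)$.
\end{corollary}

For $n=2$, the hypothesis of \cite[Theorem~1.1]{STU} holds precisely when $\gamma\le\aIM(p)$. Hence, in the plane, that theorem is true with $\beta=\gamma$ and with a constant independent of $p$ and $\gamma$. Corollary~\ref{cor:main} also gives the endpoint of \cite[Theorem~1.3]{STU} and answers both of Xu's questions affirmatively.

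\subsection{Contribution and proof strategy}

The model for our argument is a proof of the Schwarz lemma by Rouch\'e's theorem. If $f$ is holomorphic in the unit disc and $\abs f\le1$, then $z-af(z)$ takes the value $-af(0)$ only at $z=0$ whenever $\abs a<1/2$. Thus $z/(f(z)-f(0))$ cannot have modulus below $1/2$, that is, $\abs{f(z)-f(0)}\le2\abs z$.

We replace $z-af(z)$ by the map
\[
T_a(x)=x-Dh_a(Du(x)),\qquad h_a(\xi)=\abs\xi^{d-1}\operatorname{Re}(\bar a\xi^2),\qquad d=\frac1{\aIM(p)},
\]
where $a\in\C$. The function $h_a$ solves the linear equation obtained from $\Delta_pu=0$ by the Legendre transform, and this makes $T_a$ quasiregular. For small $a$, the map $T_a$ is uniformly close to the identity, so it takes the value $T_a(0)$ only once. Since $h_a$ is linear in $a$, we may solve $T_a(x)=T_a(0)$ for $a$. The solution cannot be small, and this is the desired estimate. The distortion of $T_a$ is of order $p$, but it enters only through a winding number and leaves no trace in the constant.

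The functions $h_a$ are classical. They are Legendre transforms of the homogeneous solutions in \cite{Aronsson1986}, and they give the leading mode at a simple critical point in the hodograph expansions of \cite{IM,Aronsson1989}. Estimating a solution by counting its contacts with a family of model solutions is also an old idea, used by Finn and Osserman \cite{FO} to bound the curvature of minimal graphs. Our contribution is the global use of the maps $T_a$, which requires neither inverting $Du$ nor classifying critical points. The regularity theorems of \cite{IM,Savin,ES,Xu} are not used; for $p=\infty$, the proof gives a short new route to $C^{1,1/3}$ regularity.

\subsection{Further main results}

The same maps apply in the singular range, where $\aIM(p)>1$.

\begin{theorem}\label{thm:higher}
Let $1<p<\infty$, and write $1+\aIM(p)=k+\sigma$, with $k\in\N$ and $0<\sigma\le1$. There is $C=C(p)$ such that every $p$-harmonic function $u$ in $B_1\subset\R^2$ satisfies
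\begin{equation}\label{eq:higher}
\norm u_{C^{k,\sigma}(B_{1/2})}\le C\norm u_{L^p(B_1)}.
\end{equation}
\end{theorem}

This is the endpoint of \cite[Corollary~1.2]{STU}, and it answers the question in \cite[Remark~1.2(i)]{MSTU} for all $1<p<2$, including the values of $p$ for which $\aIM(p)$ is an integer.

The winding number argument is two-dimensional. \emph{For $n\ge3$, we do not prove that the principle of \cite{STU} holds with $\beta=\gamma$.} What we obtain in every dimension is the following refinement of that principle. It allows all $p$ and all orders, and its hypothesis concerns only critical points and a sequence of radii.

\begin{theorem}\label{thm:alldim}
Let $n\ge2$, $1<p<\infty$, and $\gamma>0$. Suppose that
\begin{equation}\label{eq:hyp}
\liminf_{r\to0}\,r^{-1-\gamma}\osc_{B_r}v=0
\end{equation}
for every $p$-harmonic function $v$ in $B_1\subset\R^n$ with $Dv(0)=0$. Then there are $k\in\N$, $0<\sigma\le1$, and $C<\infty$, depending only on $n,p,\gamma$, such that $k+\sigma>1+\gamma$ and
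\[
\norm u_{C^{k,\sigma}(B_{1/2})}\le C\norm u_{L^\infty(B_{3/4})}
\]
for every $p$-harmonic function $u$ in $B_1$.
\end{theorem}

Applied with $\beta$ in place of $\gamma$, this recovers \cite[Theorem~1.1]{STU}. Unlike the planar results, it needs no new method: the proof adapts the stopping argument of \cite[Section~3]{STU} and \cite{MSTU}. A similar gain of exponent from a vanishing H\"older quotient appears in \cite{Gap}.

\subsection{Paper organization}

Section~\ref{sec:p} introduces the maps $T_a$ and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main} for finite $p$. Section~\ref{sec:inf} treats $p=\infty$. Theorems~\ref{thm:higher} and~\ref{thm:alldim} are proved in Section~\ref{sec:higher}.

\section{Endpoint estimates for \texorpdfstring{$p$}{p}-harmonic functions}\label{sec:p}

In this section, $1<p<\infty$. We first record the classical facts that we need and the properties of $h_a$. We then prove a two-point inequality for the gradient and deduce the main estimate from it.

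\subsection{Regularity inputs}

Set
\[
A(\xi)\coloneqq I+(p-2)\frac{\xi\otimes\xi}{\abs\xi^2},\qquad\xi\ne0.
\]
We use the following three facts.
\begin{enumerate}
\item[(F1)] In any dimension, there are $\alpha_0\in(0,1)$ and $C_0$, depending on $n$ and $p$, such that every $p$-harmonic function $v$ in $B_1$ satisfies
\[
\norm{Dv}_{L^\infty(B_{1/2})}+[Dv]_{C^{0,\alpha_0}(B_{1/2})}\le C_0\osc_{B_1}v,\qquad \norm v_{L^\infty(B_{3/4})}\le C_0\norm v_{L^p(B_1)}.
\]
In the set $\{Dv\ne0\}$, the function $v$ is smooth and $\tr(A(Dv)D^2v)=0$. See \cite{DiBenedetto,Lewis,Tolksdorf,Lindqvist}.
\item[(F2)] The critical points of a nonconstant $p$-harmonic function in a disc are isolated \cite{BI,Manfredi}.
\item[(F3)] A planar map $T\in W^{1,2}_{\mathrm{loc}}(\Omega)\cap C(\Omega)$ is called $K$-quasiregular if $\norm{DT}^2\le K\det DT$ almost everywhere. For such a map, there is an orientation-preserving homeomorphism $\chi$ of $\C$ such that $T\circ\chi^{-1}$ is holomorphic in $\chi(\Omega)$. This is the Stoilow factorization, with the Beltrami coefficient of $T$ extended by zero outside $\Omega$; see \cite[Chapter~5]{AIM}.
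\end{enumerate}
The proof of Theorem~\ref{thm:main} does not use the values of $\alpha_0$ and $C_0$.

\subsection{Solutions of the hodograph equation}

Identify $\R^2$ with $\C$, and put $d\coloneqq1/\aIM(p)$. By \eqref{eq:IM}, $d$ is the positive root of
\begin{equation}\label{eq:d}
d(d+1)=(p-1)(3-d).
\end{equation}
Hence $0<d<3$, and $d\ge1$ if and only if $p\ge2$. For $a\in\C$, define
\[
h_a(\xi)\coloneqq\abs\xi^{d-1}\operatorname{Re}(\bar a\xi^2),\qquad h_a(0)\coloneqq0.
\]
This function is $C^1$ in $\R^2$, smooth away from the origin, and real-linear in $a$. If $a=\abs ae^{2i\phi}$, then
\begin{equation}\label{eq:rotation}
h_a(\xi)=\abs a\,h(e^{-i\phi}\xi),\qquad\text{where}\quad h(re^{i\theta})\coloneqq r^{d+1}\cos2\theta.
\end{equation}

\begin{lemma}\label{lem:h}
Let $\mu\coloneqq\max\{2,d+1\}$. There is $c_p>0$ such that, for all $a,w\in\C$ and $\xi\ne0$,
\begin{gather}
\abs{Dh_a(\xi)}\le\mu\abs a\abs\xi^d,\label{eq:h-size}\\
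\tr\bigl(A(\xi)^{-1}D^2h_a(\xi)\bigr)=0,\label{eq:h-eq}\\
\abs{D^2h_a(\xi)w}\ge c_p\abs a\abs\xi^{d-1}\abs w.\label{eq:h-nondeg}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:rotation}, it suffices to consider $h$. In the orthonormal polar frame,
\[
Dh=r^d\begin{pmatrix}(d+1)\cos2\theta\\-2\sin2\theta\end{pmatrix},\qquad
D^2h=r^{d-1}\begin{pmatrix}d(d+1)\cos2\theta&-2d\sin2\theta\\-2d\sin2\theta&(d-3)\cos2\theta\end{pmatrix},
\]
and $A=\operatorname{diag}(p-1,1)$. The first formula gives \eqref{eq:h-size}, and the second gives \eqref{eq:h-eq}, by \eqref{eq:d}. Since $0<d<3$, the determinant of $D^2h$ is negative at every point of the unit circle. Compactness and homogeneity give \eqref{eq:h-nondeg}.
\end{proof}

The constant $c_p$ degenerates as $p\to\infty$. The next lower bound does not.

\begin{lemma}\label{lem:expansion}
If $p\ge2$, then, for all $a,\xi,\eta\in\C$,
\[
\abs{Dh_a(\xi)-Dh_a(\eta)}\ge\frac{2^{(3-d)/2}}d\,\abs a\abs{\xi-\eta}^d.
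\]
\end{lemma}

\begin{proof}
Again, we only need to consider $h(\xi)=\abs\xi^m(\xi_1^2-\xi_2^2)$, where $m\coloneqq d-1\in[0,2)$. With $t=\xi_1^2/\abs\xi^2\in[0,1]$, differentiation gives
\begin{align*}
\abs\xi^{-m}\partial_{11}h
&=\bigl(m+m(m-2)t\bigr)(2t-1)+4mt+2\\
&=(2-m)+m(m+4)t+2m(2-m)t(1-t)\\
&\ge2\left(1-\frac m2+\frac m2\,4t\right)\ge2(4t)^{m/2},
\end{align*}
where the last step is the weighted arithmetic--geometric mean inequality. Interchanging $\xi_1$ and $\xi_2$ changes the sign of $h$. Therefore
\[
\partial_{11}h\ge2^{m+1}\abs{\xi_1}^m,\qquad-\partial_{22}h\ge2^{m+1}\abs{\xi_2}^m.
\]

The field $Y\coloneqq(\partial_1h,-\partial_2h)$ is locally Lipschitz, and the symmetric part of $DY$ is the diagonal matrix $\operatorname{diag}(\partial_{11}h,-\partial_{22}h)$. Set $w=\xi-\eta$. Integrating along the segment from $\eta$ to $\xi$, we find
\begin{align*}
\langle Y(\xi)-Y(\eta),w\rangle
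&\ge2^{m+1}\sum_{i=1}^2w_i^2\int_0^1\abs{\eta_i+sw_i}^m\,ds\\
&\ge\frac2{m+1}\sum_{i=1}^2\abs{w_i}^{m+2}\ge\frac{2^{1-m/2}}{m+1}\abs w^{m+2}.
\end{align*}
In the second inequality, we used that the integral of $\abs s^m$ over an interval of length one is at least $2^{-m}/(m+1)$. Since $\abs{Y(\xi)-Y(\eta)}=\abs{Dh(\xi)-Dh(\eta)}$, the lemma follows.
\end{proof}

\subsection{The argument principle}

The following lemma is the main step of the paper.

\begin{lemma}\label{lem:rouche}
Let $u$ be $p$-harmonic in $B_1\subset\R^2$, with $\abs{Du}\le1$, and set
\[
T_a(x)\coloneqq x-Dh_a(Du(x)).
\]
If $2\mu\abs a<1$, then $T_a(x)\ne T_a(0)$ for every $x\in B_1\setminus\{0\}$.
\end{lemma}

\begin{proof}
We may assume that $u$ is not constant. By (F1) and (F2), the map $T_a$ is continuous in $B_1$ and smooth outside the closed discrete set $Z\coloneqq\{Du=0\}$.

\smallskip
\noindent\emph{Quasiregularity.}
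At a point of $B_1\setminus Z$, write
\[
M=D^2u,\qquad N=(D^2h_a)(Du),\qquad S=A(Du)^{1/2}.
\]
Then $DT_a=I-NM$, and so
\[
S^{-1}(DT_a)S=I-(S^{-1}NS^{-1})(SMS).
\]
Both matrices in parentheses on the right are symmetric. They are also trace-free, the first by \eqref{eq:h-eq} and the second by the equation for $u$. A symmetric trace-free $2\times2$ matrix acts on $\C$ as $z\mapsto b\bar z$, for some $b\in\C$, so the product of two such matrices is complex-linear. Consequently, $S^{-1}(DT_a)S$ is multiplication by a complex number $\zeta$, and
\[
\norm{DT_a}^2\le\norm S^2\norm{S^{-1}}^2\abs\zeta^2=K\det DT_a,\qquad K=\max\left\{p-1,\frac1{p-1}\right\}.
\]
Thus $T_a$ is quasiregular in $B_1\setminus Z$. Let $\chi$ be given by (F3). The function $g\coloneqq T_a\circ\chi^{-1}$ is continuous in $\chi(B_1)$ and holomorphic outside the discrete set $\chi(Z)$. By Riemann's theorem on removable singularities, it is holomorphic in $\chi(B_1)$.

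\smallskip
\noindent\emph{Counting preimages.}
Fix $x\in B_1\setminus\{0\}$, and choose $\rho<1$ larger than both $\abs x$ and $2\mu\abs a$. For $\abs y=\rho$, \eqref{eq:h-size} gives
\[
\abs{T_a(y)-T_a(0)-y}\le2\mu\abs a<\abs y.
\]
Hence the restriction of $T_a-T_a(0)$ to $\partial B_\rho$ does not vanish and has winding number one. Since $\chi$ preserves orientation, the argument principle shows that $g-T_a(0)$ has exactly one zero in the Jordan domain $\chi(B_\rho)$. This zero is $\chi(0)$, and therefore $T_a(x)\ne T_a(0)$.
\end{proof}

Linearity in $a$ turns this into an inequality.

\begin{lemma}\label{lem:two-point}
Let $u$ be as in Lemma~\ref{lem:rouche}, and let $x\in B_1$. If $\lambda\ge0$ satisfies
\[
\abs{Dh_a(Du(x))-Dh_a(Du(0))}\ge\lambda\abs a\qquad\text{for every }a\in\C,
\]
then $\lambda\le2\mu\abs x$.
\end{lemma}

\begin{proof}
We may assume that $\lambda>0$, which forces $x\ne0$. The real-linear map
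\[
\R^2\ni a\longmapsto Dh_a(Du(x))-Dh_a(Du(0))\in\R^2
\]
is injective, hence onto. Let $a$ be the preimage of $x$. Then $\lambda\abs a\le\abs x$ and $T_a(x)=T_a(0)$. By Lemma~\ref{lem:rouche}, $2\mu\abs a\ge1$.
\end{proof}

\subsection{The endpoint estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p<\infty$]
There is nothing to prove if $\norm{Du}_{L^\infty}$ is zero or infinite. Otherwise, we translate and rescale so that $x_0=0$, $R=1$, and $\norm{Du}_{L^\infty(B_1)}=1$. Since $p\ge2$, we have $\mu=d+1$. Lemmas~\ref{lem:expansion} and~\ref{lem:two-point} give
\begin{equation}\label{eq:explicit}
\abs{Du(x)-Du(0)}^d\le d(d+1)2^{(d-1)/2}\abs x.
\end{equation}
It remains to check that the constant is at most $3^d$. The inequality $t\le e^{t-1}$, with $t=\frac38(d+\frac12)$, yields
\[
d(d+1)\le\left(d+\tfrac12\right)^2\le\tfrac{64}9e^{-13/8}e^{3d/4}\le\sqrt2\left(\frac3{\sqrt2}\right)^d,
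\]
because $\frac{64}9e^{-13/8}<1.41<\sqrt2$ and $e^{3/4}<2.12<3/\sqrt2$. Taking $d$-th roots in \eqref{eq:explicit} proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main} for $p<\infty$]
We first show that a $p$-harmonic function $v$ in $B_R(x_0)$ satisfies
\begin{equation}\label{eq:lip}
\abs{Dv(x_0)}\le\frac{864}R\osc_{B_R(x_0)}v.
\end{equation}
By shrinking the disc slightly and rescaling, we may assume that $x_0=0$, $R=1$, and $v\in C^1(\overline B_1)$. We may also assume that $Dv(0)\ne0$. Let $z\in B_1$ maximize $(1-\abs z)\abs{Dv(z)}$, and put
\[
\delta=\frac{1-\abs z}2,\qquad G=\abs{Dv(z)}.
\]
Then $\abs{Dv(0)}\le2\delta G$, and $\abs{Dv}\le2G$ in $B_\delta(z)$. Since $\aIM(p)\ge1/3$, Theorem~\ref{thm:main} gives
\[
\abs{Dv(y)-Dv(z)}\le6G\left(\frac{\abs{y-z}}\delta\right)^{1/3},\qquad y\in B_\delta(z).
\]
Integrating along the line through $z$ in the direction of $Dv(z)$, we obtain
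\[
\osc_{B_1}v\ge G\int_{-\delta/216}^{\delta/216}\left(1-6\abs{t/\delta}^{1/3}\right)dt=\frac{2\delta G}{864}.
\]
This proves \eqref{eq:lip}.

Now let $L\coloneqq6912\osc_{B_{3/4}}u$. By \eqref{eq:lip} with $R=1/8$, we have $\abs{Du}\le L$ in $B_{5/8}$. For $x,y\in B_{1/2}$, it follows that
\[
\abs{Du(x)-Du(y)}\le3L\bigl(8\abs{x-y}\bigr)^{\aIM(p)}\le24L\abs{x-y}^{\aIM(p)}.
\]
Indeed, the first inequality is \eqref{eq:main} in $B_{1/8}(x)$ when $\abs{x-y}<1/8$, and it is trivial otherwise. Since $25\cdot6912<2\cdot10^5$, we obtain \eqref{eq:cor}. The last assertion holds because $\abs{x-y}\le1$.
\end{proof}

\begin{remark}[The constant]
For $p=2$, the constant in \eqref{eq:explicit} equals $2$. This value is optimal, as one sees by taking $u_{x_1}-iu_{x_2}=(z-b)/(1-bz)$ with $b\uparrow1$. Thus the best constant in \eqref{eq:main} that is valid for all $p$ lies between $2$ and $3$.
\end{remark}

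\section{Endpoint estimates for the planar infinity-Laplacian}\label{sec:inf}

Since the constants above do not depend on $p$, the case $p=\infty$ follows by approximation. We use the following consequence of the work of Bhattacharya, DiBenedetto, and Manfredi \cite{BDM} and of Jensen's uniqueness theorem \cite{Jensen}. An infinity-harmonic function $u$ in $\Omega$ is locally Lipschitz. Moreover, if $B\Subset\Omega$ is a disc and $u_p$ is the $p$-harmonic function in $B$ with $u_p-u\in W^{1,p}_0(B)$, then $u_p\to u$ uniformly in $B$ as $p\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} for $p=\infty$]
Fix $x\in B_R(x_0)$ and radii $\abs{x-x_0}<R_1<R_2<R$. Let $u_p$ be the approximations in $B=B_{R_2}(x_0)$. Their oscillations are bounded as $p\to\infty$. By Corollary~\ref{cor:main} for finite $p$, rescaled to small discs, the gradients $Du_p$ are bounded in $C^{0,1/3}$ on compact subsets of $B$. The Arzel\`a--Ascoli theorem shows that $u\in C^1(B)$ and that $Du_p\to Du$ locally uniformly in $B$.

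We now apply \eqref{eq:main} to $u_p$ in $B_{R_1}(x_0)$ and let $p\to\infty$. Since $\aIM(p)\to1/3$,
\[
\abs{Du(x)-Du(x_0)}\le3\norm{Du}_{L^\infty(B_{R_1}(x_0))}\left(\frac{\abs{x-x_0}}{R_1}\right)^{1/3}.
\]
Letting $R_1\uparrow R$ proves the theorem. The deduction of the corollary in Section~\ref{sec:p} used only the theorem and the bounds $1/3\le\aIM(p)\le1$, so it applies unchanged.
\end{proof}

\begin{remark}[Convergence of the approximations]
By interpolation, the argument also shows that $u_p\to u$ in $C^{1,\beta}_{\mathrm{loc}}(B)$ for every $\beta<1/3$.
\end{remark}

\section{Higher orders and higher dimensions}\label{sec:higher}

Both remaining theorems reduce to a bound on the growth of $\abs{Du}$. We begin with this reduction, which is valid for $n\ge2$ and $1<p<\infty$.

\subsection{From gradient growth to H\"older norms}

\begin{lemma}\label{lem:growth}
Let $\gamma>0$ and $K\ge1$, and write $1+\gamma=k+\sigma$, with $k\in\N$ and $0<\sigma\le1$. Suppose that every $p$-harmonic function $v$ in $B_1\subset\R^n$ with $\abs{Dv}\le1$ satisfies
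\begin{equation}\label{eq:growth}
\abs{Dv(y)}\le K\bigl(\abs{Dv(x)}+\abs{x-y}^\gamma\bigr),\qquad x,y\in B_{3/4}.
\end{equation}
Then every $p$-harmonic function $u$ in $B_1$ satisfies
\[
\norm u_{C^{k,\sigma}(B_{1/2})}\le C(n,p,\gamma,K)\norm u_{L^\infty(B_{3/4})}.
\]
\end{lemma}

\begin{proof}
By (F1), $\abs{Du}\le C\norm u_{L^\infty(B_{3/4})}$ in $B_{5/8}$. After rescaling the balls $B_{1/8}(z)$, with $z\in B_{1/2}$, it suffices to bound $Dv$ in $C^{k-1,\sigma}(B_{1/2})$ for $v$ as in the statement.

For $x\in B_{1/2}$, set $\ell(x)\coloneqq\frac14\abs{Dv(x)}^{1/\gamma}\le\frac14$. If $\ell(x)>0$, the function
\[
w(y)\coloneqq\frac{v(x+\ell(x)y)-v(x)}{\ell(x)\abs{Dv(x)}}
\]
is $p$-harmonic in $B_1$ and has $\abs{Dw(0)}=1$. By \eqref{eq:growth}, $\abs{Dw}\le2K$ in $B_1$. Hence (F1) provides $\tau=\tau(n,p,K)\in(0,1/4)$ such that $\abs{Dw}\ge1/2$ in $B_{2\tau}$, and it bounds the coefficients $A(Dw)$ in $C^{0,\alpha_0}(B_{2\tau})$. Repeated use of the interior Schauder estimates \cite[Chapter~6]{GT} bounds the derivatives of $w$ in $B_\tau$. Scaling back,
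\begin{equation}\label{eq:schauder}
\abs{D^jv}\le C\ell(x)^{1+\gamma-j}\quad\text{in }B_{\tau\ell(x)}(x),\qquad1\le j\le k+1.
\end{equation}

For $1\le j\le k$, let $G_j$ equal $D^jv$ where $Dv\ne0$, and zero elsewhere. Then $\abs{G_j}\le C\ell^{1+\gamma-j}$ in $B_{1/2}$, and the exponent is positive. If $Dv(x)=0$, then \eqref{eq:growth} gives $\ell(y)\le C\abs{y-x}$, and so
\[
\abs{G_j(y)}\le C\abs{y-x}^{1+\gamma-j}.
\]
For $j<k$, this exponent exceeds one, so $G_j$ is differentiable at $x$ with derivative $0=G_{j+1}(x)$. By induction, $G_j=D^jv$ throughout $B_{1/2}$ for $1\le j\le k$, and these derivatives are bounded by $C$.

Finally, take $x,y\in B_{1/2}$ with $\ell(y)\le\ell(x)$. If $\abs{x-y}<\tau\ell(x)$, then \eqref{eq:schauder} with $j=k+1$ gives
\[
\abs{G_k(x)-G_k(y)}\le C\ell(x)^{\sigma-1}\abs{x-y}\le C\abs{x-y}^\sigma.
\]
Otherwise, $\abs{G_k(x)}+\abs{G_k(y)}\le C\ell(x)^\sigma\le C\abs{x-y}^\sigma$.
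\end{proof}

\subsection{The planar endpoint for every finite \texorpdfstring{$p$}{p}}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $v$ be $p$-harmonic in $B_1\subset\R^2$, with $\abs{Dv}\le1$, and suppose that $\eta\coloneqq Dv(0)\ne0$. By \eqref{eq:h-nondeg}, the smoothness of $h_a$ near $\eta$, and linearity in $a$, there is a neighborhood of $\eta$ in which
\[
\abs{Dh_a(\xi)-Dh_a(\eta)}\ge\frac{c_p}2\abs a\abs\eta^{d-1}\abs{\xi-\eta}\qquad\text{for every }a\in\C.
\]
For $x$ close to the origin, Lemma~\ref{lem:two-point} then gives
\[
\abs\eta^{d-1}\abs{Dv(x)-Dv(0)}\le\frac{4\mu}{c_p}\abs x.
\]
Letting $x\to0$, we obtain $\abs\eta^{d-1}\norm{D^2v(0)}\le4\mu/c_p$. We apply this to $y\mapsto4v(x+y/4)$, for $x\in B_{3/4}$, and conclude that
\[
\abs{Dv}^{d-1}\norm{D^2v}\le\frac{16\mu}{c_p}\qquad\text{in }B_{3/4}\cap\{Dv\ne0\}.
\]

The continuous function $\abs{Dv}^d$ therefore has gradient bounded by $C(p)$ wherever it is positive in $B_{3/4}$. Hence it is Lipschitz there, and
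\[
\abs{Dv(y)}^d\le\abs{Dv(x)}^d+C(p)\abs{x-y},\qquad x,y\in B_{3/4}.
\]
This implies \eqref{eq:growth} with $\gamma=1/d=\aIM(p)$. Lemma~\ref{lem:growth} and the $L^\infty$ bound in (F1) give \eqref{eq:higher}.
\end{proof}

\subsection{The principle in every dimension}

\begin{proof}[Proof of Theorem~\ref{thm:alldim}]
Let $\mathcal N$ be the class of $p$-harmonic functions $v$ in $B_1\subset\R^n$ with $v(0)=0$ and $\abs{Dv}\le1$. By (F1), it is compact in $C^1_{\mathrm{loc}}(B_1)$.

\smallskip
\noindent\emph{Improvement at one scale.}
We claim that there is $\theta\in(0,1/2)$ such that every $v\in\mathcal N$ with $\abs{Dv(0)}\le\theta$ satisfies
\begin{equation}\label{eq:step}
\sup_{B_\rho}\abs{Dv}\le\tfrac12\rho^\gamma\qquad\text{for some }\rho\in[\theta,1/2].
\end{equation}
If not, counterexamples with $\theta\to0$ converge, along a subsequence, to some $v\in\mathcal N$ with $Dv(0)=0$ and $\sup_{B_\rho}\abs{Dv}\ge\frac12\rho^\gamma$ for all $0<\rho\le1/2$. By (F1), $\osc_{B_{2\rho}}v\ge\rho^{1+\gamma}/C_0$ for these radii, contrary to \eqref{eq:hyp}.

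Define $\gamma'>\gamma$ by $\theta^{\gamma'-\gamma}=1/2$. The right-hand side of \eqref{eq:step} is then at most $\rho^{\gamma'}$.

\smallskip
\noindent\emph{Iteration.}
Fix $v\in\mathcal N$ and set $R_0=1$. Suppose that $R_i$ has been chosen with $\sup_{B_{R_i}}\abs{Dv}\le R_i^{\gamma'}$. If $\abs{Dv(0)}>\theta R_i^{\gamma'}$, the construction ends. Otherwise, we apply \eqref{eq:step} to $R_i^{-1-\gamma'}v(R_i\,\cdot)\in\mathcal N$ and obtain $R_{i+1}\in[\theta R_i,R_i/2]$ with $\sup_{B_{R_{i+1}}}\abs{Dv}\le R_{i+1}^{\gamma'}$.

Given $0<r\le1$, let $i$ be the last constructed index with $R_i\ge r$. If $R_{i+1}$ exists, then $R_i<r/\theta$. If it does not, then $R_i^{\gamma'}<\abs{Dv(0)}/\theta$. In both cases,
\[
\sup_{B_r}\abs{Dv}\le R_i^{\gamma'}\le\theta^{-\gamma'}r^{\gamma'}+\theta^{-1}\abs{Dv(0)}.
\]
For $x\in B_{3/4}$, we use this bound for the function $y\mapsto4\bigl(v(x+y/4)-v(x)\bigr)$, which belongs to $\mathcal N$. It gives \eqref{eq:growth}, with $\gamma'$ in place of $\gamma$, whenever $\abs{x-y}<1/4$. For $\abs{x-y}\ge1/4$, the inequality holds as soon as $K\ge4^{\gamma'}$. Lemma~\ref{lem:growth} completes the proof.
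\end{proof}

\end{document}
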